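\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{frontmatter}

\title{Metric entropy of well-conditioned frames and the persistence of phase retrieval instability}
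\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balan and Wang conjectured that phase retrieval from $2m-1$ vectors in $\R^m$ is always exponentially
unstable. We prove a deterministic theorem that confines the frames violating a stretched exponential
bound to a very small set. For every $\varepsilon>0$ there is $c>0$ such that the column spaces of all
frames with normalized stability parameter at least $e^{-m^c}$ can be described, to relative accuracy
$\varepsilon$, with $O(m^{2-c})$ bits. A general frame needs order $m^2$ bits. It follows that the
instability of a random frame cannot be removed by modifying it. If $G$ has independent standardized
subgaussian entries, possibly discrete, then with high probability \emph{every} frame within relative
Hilbert--Schmidt distance $1/\sqrt2-\varepsilon$ of $G$ has stretched exponentially small stability
parameter. Both results allow $m^c$ additional measurements. Any radius larger than $1/\sqrt2$ would
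already imply a stretched exponential bound for all frames. The conjecture itself remains open.
\end{abstract}

\begin{keyword}
phase retrieval \sep Balan--Wang conjecture \sep least singular value \sep metric entropy \sep adversarial perturbation \sep second moment method
\MSC[2020] 42C15 \sep 60B20 \sep 94A12 \sep 15A18 \sep 41A46
\end{keyword}

\end{frontmatter}

\section{Introduction}

A tall random matrix has square row submatrices that are exponentially close to singular. The known
proofs use the randomness of the entries at exponentially small scales. They do not exclude the
possibility that a tiny, carefully chosen change of the entries makes every submatrix well conditioned.
This paper excludes that possibility, even for changes comparable in size to the matrix. The reason is a
deterministic one: matrices whose row submatrices are all reasonably conditioned have very few possible
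shapes at constant resolution.

All matrices are real. We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm,
$\|A\|_\HS$ for the Hilbert--Schmidt norm, and $\sigma_{\min}(A)=\min_{|x|=1}|Ax|$. For
$A\in\R^{N\times m}$, let $P_A$ be the orthogonal projection of $\R^N$ onto the column space of $A$, and
let $A_T$ consist of the rows with indices in $T\subset[N]$. For an integer $0\le r\le N-m$ put
\begin{equation}\label{eq:def-M}
  M_r(A)=\min_{T\subset[N],\ |T|=m+r}\sigma_{\min}(A_T).
\end{equation}
The case $r=0$ is that of square submatrices.

\begin{theorem}[Covering the well-conditioned matrices]\label{thm:main}
For every $\varepsilon\in(0,1)$ there are $c>0$ and $m_0$ with the following property. If $m\ge m_0$,
$0\le r\le m^c$ and $m+r\le N\le m^2$, then the set
\begin{equation}\label{eq:stable-set}
  \bigl\{P_A:\ A\in\R^{N\times m},\ A\ne0,\ M_r(A)\ge e^{-m^c}\|A\|\bigr\}
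\end{equation}
is a union of at most $\exp(Nm^{1-c})$ sets of Hilbert--Schmidt diameter at most $\varepsilon\sqrt m$.
\end{theorem}

A projection of rank $m$ has Hilbert--Schmidt norm $\sqrt m$. For $N=2m-1$ and small $\varepsilon$,
covering all such projections takes $\exp(\Omega(m^2))$ sets of this diameter, so the theorem saves a
power of $m$ in the exponent. The hypothesis and the conclusion concern very different scales. The
condition in \eqref{eq:stable-set} only removes a neighborhood of width $e^{-m^c}$ of a union of
determinantal varieties, and a bound on the volume of what is left would not prevent it from being dense
at constant resolution.

Our motivation is real phase retrieval, the recovery of $x\in\R^m$ up to sign from the numbers
$|\langle a_i,x\rangle|$, where $a_1,\dots,a_N$ are the rows of $A$. Injectivity needs $N\ge2m-1$, and
it holds generically from that point on \cite{BCE}. The stability parameter of Balan and Wang
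\cite{BW} is
\begin{equation}\label{eq:omega}
  \omega(A)=\min_{J\subset[N]:\ \rank(A_J)<m}\sigma_{\min}(A_{J^c}).
\end{equation}
It bounds the lower Lipschitz constant of the measurement map from above, with equality when $N=2m-1$;
see also \cite{BCMN}. Any $m-1$ rows have rank below $m$, so
\begin{equation}\label{eq:omega-M}
  \omega(A)\le M_r(A)\qquad\text{when }N=2m-1+r.
\end{equation}
For $r=0$ there is equality: either both sides vanish, or every $m$ rows are independent and the
admissible $J$ in \eqref{eq:omega} are those with $|J|<m$. The Balan--Wang conjecture
\cite{BW}, restated in \cite[Conjecture~20]{Randomstrasse}, asserts that
$\omega(A)\le Cb^m\max_i|a_i|$ for all $A\in\R^{(2m-1)\times m}$, with absolute constants $C$ and $b<1$.
The published bounds for arbitrary frames that we know of decay only polynomially.

Random frames are much better understood. Rademacher and Shu \cite{RS} found exponentially
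ill-conditioned submatrices in Gaussian matrices. Shmalo \cite{Shmalo}, whose paper is our starting
point, proved that $\omega(G)=4^{-m+o_P(m)}$ for Gaussian $G$, and H\"aggblom \cite{Haggblom} located
$\omega(G)$ more precisely. Yang, Wen and Shmalo \cite{YWS} obtained the same base for i.i.d.\
subgaussian entries with bounded density. Wen, H\"aggblom and Yang \cite{WHY} treated such entries with
$r$ additional rows. Each of these theorems is about the sampled matrix itself. Theorem~\ref{thm:main}
gives a conclusion for all matrices in a large ball around it.

\begin{corollary}[Instability persists under adversarial changes]\label{cor:robust}
For every $\varepsilon\in(0,1)$ and $K\ge1$ there are $c>0$ and $m_0$ with the following property. Let
$m\ge m_0$ and $2m-1\le N\le2m-1+m^c$. Let $G\in\R^{N\times m}$ have independent entries with mean zero,
variance one and $\EE\exp(G_{ij}^2/K^2)\le2$. Let $A_0$ be deterministic with $\|A_0\|\le K\sqrt m$. Then,
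with probability at least $1-3e^{-m}$, every $A\in\R^{N\times m}$ with
\begin{equation}\label{eq:ball}
  \|A-(A_0+G)\|_\HS\le(1-\varepsilon)m
\end{equation}
satisfies
\begin{equation}\label{eq:unstable}
  \omega(A)\le e^{-m^c}\max_i|a_i|.
\end{equation}
\end{corollary}

Since $\|G\|_\HS=(\sqrt2+o_P(1))m$, the radius in \eqref{eq:ball} can be more than seventy percent of the
norm of $G$. The matrix $A$ may depend on $G$ in any way, for example through rounding or numerical
optimization. No density is assumed. Thus a random sign matrix, which is typically not even injective
for phase retrieval at $N=2m-1$, cannot be made stable by moving its entries by $0.7$ each. Taking $K$
large covers small constant relative perturbations of an arbitrary tight frame $A_0$.

We do not prove the Balan--Wang conjecture. The set \eqref{eq:stable-set} is shown to be small, not
empty, and the bound \eqref{eq:unstable} is only stretched exponential, with a very small exponent $c$.
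The radius, however, cannot be increased without settling the stretched exponential form of the
conjecture for all frames; see Proposition~\ref{prop:radius}.

The proof has three steps. In a small dimension $k$, we show that polynomially many samples from a
measure with large entropy at constant resolution contain at least $k$ points extremely close to a
hyperplane, whatever the fine structure of the measure. Next, given a family of $N\times k$ matrices, we
make the rows of a random member nearly independent by revealing a few of them to high precision. If the
family is well conditioned, the first step forces the other rows to have small entropy. Finally, we
reconstruct the column space of $A$ from $O(m/k)$ such matrices.

The closest precedent for this scheme is the counting of arcs and of sets in general position over
finite fields \cite{RNW,CLNZ} by the container method \cite{BMS,ST}. There, as here, a well-distributed
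family of forbidden tuples limits the number of configurations that avoid it. Those results concern
exact dependence in fixed dimension, and we use no container theorem. The other ideas we borrow are
credited where they appear.

\section{Coordinates and cells for a measure on the sphere}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:counting} we fix $\eta\in(0,1)$ and assume that the integer $k$
is sufficiently large in terms of $\eta$. All $o(1)$ terms refer to $k\to\infty$ and are uniform in
everything but $\eta$. Put
\begin{equation}\label{eq:parameters}
\begin{gathered}
  \rho=\eta/4,\qquad a=\rho^2/400,\qquad L=k^a,\qquad \delta=e^{-3L},\\
  \beta=k^{1+2a},\qquad s=k^{1-2a},\qquad d=\lfloor k^{1-4a}\rfloor,\qquad n=k+\lfloor L\rfloor.
\end{gathered}
\end{equation}
Note that $a<1/6400$. A \emph{measure} means a finitely supported probability measure on the unit sphere
of $\R^k$. Balls are closed, logarithms are natural, and $H$ denotes Shannon entropy.

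A finite list of unit vectors in $\R^k$ is \emph{flat} if there is a unit vector $u$ such that
$|\langle u,y\rangle|\le e^{-2L}$ for at least $n$ terms $y$ of the list. A measure $\mu$ is
\emph{regular} if
\begin{equation}\label{eq:R1}
  \int xx^\top\,d\mu(x)\succeq\frac1{4\beta}I
\end{equation}
and, for every subspace $V$ with $\dim V\le s$,
\begin{equation}\label{eq:R2}
  \mu\{x:\dist(x,V)\le\rho\}\le\exp(-k^{1-a}/2).
\end{equation}

The first lemma produces regular measures. It is a variational form of the outlier removal argument of
Dunagan and Vempala \cite{DV}.

\begin{lemma}[Change of coordinates]\label{lem:coordinates}
Let $\nu$ be a measure giving mass at most $\exp(-k^{1-a})$ to every ball of radius $\eta$. There is a
set $\Omega$ with $\nu(\Omega)\ge1/2$ for which one of the following holds.
\begin{enumerate}
\item[(i)] Some unit vector $u$ satisfies $|\langle u,y\rangle|\le e^{-2L}$ for all $y\in\Omega$.
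\item[(ii)] There is a symmetric matrix $\Lambda\succeq I$ such that $|\Lambda y|\le\sqrt2$ on $\Omega$,
and the law of $\Lambda y/|\Lambda y|$ under $\nu(\,\cdot\mid\Omega)$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subset $\Omega$ of the support, write $\Sigma_\Omega=\int_\Omega yy^\top d\nu$. Choose $\Omega$ to
minimize
\[
  \log\det(\delta^2I+\Sigma_\Omega)-\beta\,\nu(\Omega),
\]
and put $\Gamma=\delta^2I+\Sigma_\Omega$. The first term always lies in $[-6kL,k]$. Comparison with the
whole support gives $1-\nu(\Omega)\le7kL/\beta\le1/2$. Removing a point $y\in\Omega$ of mass $p$ changes
the objective by $\log(1-p\,y^\top\Gamma^{-1}y)+\beta p$, and this must be nonnegative. Hence
\begin{equation}\label{eq:leverage}
  y^\top\Gamma^{-1}y\le\beta\qquad(y\in\Omega).
\end{equation}

Suppose that $u^\top\Sigma_\Omega u\le\delta^2$ for a unit vector $u$. By \eqref{eq:leverage} and
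Cauchy--Schwarz, $\langle u,y\rangle^2\le\beta\,u^\top\Gamma u\le2\beta\delta^2\le e^{-4L}$ on $\Omega$,
which is (i).

Otherwise $\Sigma_\Omega\succeq\Gamma/2$. Let $\Lambda=(I+\beta^{-1}\Gamma^{-1})^{1/2}$, so that
$1\le|\Lambda y|^2\le2$ on $\Omega$, and let $\mu$ be the law in (ii). The matrices $\Lambda$, $\Gamma$
and $\Sigma_\Omega$ commute, and therefore
\[
  \int xx^\top d\mu\succeq\tfrac12\Lambda\Sigma_\Omega\Lambda
  \succeq\frac1{2\beta}\Gamma^{-1}\Sigma_\Omega\succeq\frac1{4\beta}I.
\]
If $x=\Lambda y/|\Lambda y|$ is within $\rho$ of $V$, then $y$ is within $\sqrt2\rho\le\eta/2$ of
$\Lambda^{-1}V$, because $\|\Lambda^{-1}\|\le1$. The unit ball of $\Lambda^{-1}V$ has an $\eta/2$-net of
size at most $(5/\eta)^{\dim V}$. Thus the left side of \eqref{eq:R2} is at most
$2(5/\eta)^s\exp(-k^{1-a})\le\exp(-k^{1-a}/2)$.
\end{proof}

The second lemma splits a regular measure into cells that fluctuate little in each single direction but
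have substantial total variance. The proof is an energy increment argument; see \cite{Eldan} for related
decompositions with small entropy cost.

\begin{lemma}[Subgaussian cells]\label{lem:cells}
Let $\mu$ be regular. Its support has a partition with the following properties, where $\bar x$ denotes
the barycenter of the cell containing $x$.
\begin{enumerate}
\item[(i)] If $|u|\le1$, then
$\mu\{|\langle x-\bar x,u\rangle|>k^{-1/5}\}\le6\exp(-k^{1/10})$.
\item[(ii)] The set $W=\{x:1-|\bar x|^2\ge\rho^2/2\}$ satisfies $\mu(W^c)\le3k^{-1/2+a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a partition $\mathcal E$ maximizing $\int|\bar x|^2d\mu-k^{-1/2}H(\mathcal E)$. The trivial
partition has nonnegative objective, so $H(\mathcal E)\le k^{1/2}$.

Fix a cell $E$ and $t>0$. Suppose that $\{x\in E:\langle x-\bar x,u\rangle>t\}$ has relative mass $p>0$
in $E$. Its barycenter is at distance at least $t$ from that of $E$. Splitting it off raises
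$\int|\bar x|^2d\mu$ by at least $\mu(E)pt^2$, and raises the entropy by at most $\mu(E)p\log(e/p)$.
Maximality gives $p\le e\exp(-t^2k^{1/2})$. Taking $t=k^{-1/5}$, using both $u$ and $-u$, and averaging
over cells proves (i).

The mean of $|x-\bar x|^2$ over a cell is $1-|\bar x|^2$. If $E\subset W^c$, then at least half of the
mass of $E$ is within $\rho$ of its barycenter. Applying \eqref{eq:R2} to a line through the barycenter
gives $\log(1/\mu(E))\ge k^{1-a}/3$. Hence $\mu(W^c)k^{1-a}/3\le H(\mathcal E)\le k^{1/2}$.
\end{proof}

\section{Existence: coarse entropy forces a near dependence}\label{sec:existence}

This section contains the passage from constant resolution to stretched exponential precision.

\begin{proposition}[Flat or compressible]\label{prop:dichotomy}
Every measure $\nu$ has at least one of the following properties.
\begin{enumerate}
\item[(i)] A list of $k^{11}$ independent samples from $\nu$ is flat with probability at least $1/2$.
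\item[(ii)] There are at most $\eta^{-1}\exp(k^{1-a})$ balls of radius $\eta$ whose union has mass at
least $1-\eta$.
\end{enumerate}
\end{proposition}

We shall construct flat lists by choosing a random thin slab and then choosing $n$ points inside it. The
task is to do so in a way that is spread out enough to be seen in an ordinary sample.

\subsection{Slab geometry}

For $\xi\in\R^k$ let
\[
  \cS_\xi=\{x:|\langle\xi,x\rangle|\le k\delta\}.
\]
The next lemma says that the part of a regular measure in a typical slab still spans almost all of
$\R^k$. Its proof is a matrix-valued version of the second moment computation for typical projections
that goes back to Sudakov \cite{Sudakov} and Diaconis and Freedman \cite{DF}.

\begin{lemma}[A typical slab nearly spans]\label{lem:slab}
Let $\mu$ be regular and let $\xi$ be a standard Gaussian vector in $\R^k$. With probability at least
$1/2$, we have $|\xi|\ge1$ and
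\begin{equation}\label{eq:slab}
  \mu\{x\in\cS_\xi:\dist(x,V)\ge k^{-2}\}\ge\delta k^{-2}
\end{equation}
for all subspaces $V$ with $\dim V<k-d$.
\end{lemma}

\begin{proof}
Take $\bar x$ and $W$ from Lemma~\ref{lem:cells}. Put $\Sigma=\int xx^\top d\mu$ and
$z=z(x)=\Sigma^{-1/2}x$. Then $\int zz^\top d\mu=I$, and $|z|^2\le4\beta$ by \eqref{eq:R1}. Let
$\phi_b$ be the $N(0,b^2)$ density. Define
\[
  F_x=\phi_\delta(\langle\xi,x\rangle),\qquad
  \bar F_x=\phi_{b(x)}(\langle\xi,\bar x\rangle),\qquad b(x)^2=1+\delta^2-|\bar x|^2,
\]
and
\[
  \Sigma_\xi=\int_WF_x\,zz^\top d\mu,\qquad \bar\Sigma_\xi=\int_W\bar F_x\,zz^\top d\mu.
\]

\emph{The two matrices are close.} Suppose that $|v|^2+b^2=|v'|^2+b'^2=1+\delta^2$, with $b,b'>0$. Let
$g,g'$ be independent standard normal variables, independent of $\xi$. The expectation of
$\phi_b(\langle\xi,v\rangle)\phi_{b'}(\langle\xi,v'\rangle)$ is the density at the origin of
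$(\langle\xi,v\rangle+bg,\langle\xi,v'\rangle+b'g')$. It therefore equals $\Psi(\langle v,v'\rangle)$,
where
\[
  \Psi(t)=\frac1{2\pi}\bigl((1+\delta^2)^2-t^2\bigr)^{-1/2}.
\]
Consequently
\begin{equation}\label{eq:kernel}
  \EE\|\Sigma_\xi-\bar\Sigma_\xi\|_\HS^2
  =\int_W\int_W\Delta(x,x')\,\langle z,z'\rangle^2\,d\mu(x)\,d\mu(x'),
\end{equation}
with $z'=z(x')$ and
\[
  \Delta(x,x')=\Psi(\langle x,x'\rangle)-\Psi(\langle\bar x,x'\rangle)
  -\Psi(\langle x,\bar x'\rangle)+\Psi(\langle\bar x,\bar x'\rangle).
\]
Apply Lemma~\ref{lem:cells}(i), for each fixed $x'$, with $u=x'$ and $u=\bar x'$. Outside a set of pairs
of mass $12\exp(-k^{1/10})$, both $|\langle x-\bar x,x'\rangle|$ and
$|\langle x-\bar x,\bar x'\rangle|$ are at most $k^{-1/5}$. For $x\in W$ we also have
$|\bar x|\le1-\rho^2/4$. On these pairs all four arguments of $\Psi$ have absolute value at most
$1-\rho^2/8$, where $\Psi'$ is bounded in terms of $\eta$. Hence $|\Delta|\le C_\eta k^{-1/5}$ there.

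On the exceptional pairs we use $|\Delta|\le4/\delta$ and $\langle z,z'\rangle^2\le16\beta^2$. They
contribute $o(1)$ to \eqref{eq:kernel}, since $L=o(k^{1/10})$. As
$\iint\langle z,z'\rangle^2d\mu\,d\mu=k$, we obtain, after enlarging $C_\eta$,
\begin{equation}\label{eq:fluctuation}
  \EE\|\Sigma_\xi-\bar\Sigma_\xi\|_\HS^2\le C_\eta k^{4/5}.
\end{equation}

\emph{Few eigenvalues are small.} Put $\tau=(10a\log k)^{1/2}$ and $\theta=k^{-1/30}$. For $x\in W$ we
have $\rho^2/2\le b(x)^2\le2$. If in addition $|\langle\xi,\bar x\rangle|\le\tau$, then
\[
  \bar F_x\ge(4\pi)^{-1/2}e^{-\tau^2/\rho^2}=(4\pi)^{-1/2}k^{-1/40}\ge4\theta.
\]
Let $R_\xi$ be the integral of $zz^\top$ over $W^c\cup\{x:|\langle\xi,\bar x\rangle|>\tau\}$. Then
$\bar\Sigma_\xi\succeq4\theta(I-R_\xi)$. By Lemma~\ref{lem:cells}(ii),
\[
  \EE\tr R_\xi\le12\beta k^{-1/2+a}+2ke^{-\tau^2/2}\le3k^{1-5a}.
\]
At most $2\tr R_\xi$ eigenvalues of $R_\xi$ exceed $1/2$. At most
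$\theta^{-2}\|\Sigma_\xi-\bar\Sigma_\xi\|_\HS^2$ eigenvalues of $\bar\Sigma_\xi-\Sigma_\xi$ exceed
$\theta$. Let $U_\xi$ be the orthogonal complement of all the corresponding eigenvectors. Then
\begin{equation}\label{eq:floor}
  u^\top\Sigma_\xi u\ge\theta|u|^2\qquad(u\in U_\xi).
\end{equation}
By \eqref{eq:fluctuation}, the expected codimension of $U_\xi$ is at most
$6k^{1-5a}+C_\eta k^{13/15}=o(d)$. Also $\EE F_x\le1$. By Markov's inequality, with probability
$1-o(1)$ we have
\[
  \dim U_\xi\ge k-d,\qquad \int F_x\,d\mu\le k,\qquad |\xi|\ge1.
\]

\emph{Conclusion.} Fix such a $\xi$, and let $\dim V<k-d$. Choose a unit vector $u\in U_\xi$ orthogonal
to $\Sigma^{-1/2}V$. By \eqref{eq:floor}, $\int F_x\langle u,z\rangle^2d\mu\ge\theta$. The points with
$|\langle u,z\rangle|\le1/k$ contribute at most $1/k$ to this integral. The points outside $\cS_\xi$
contribute at most $\delta^{-1}e^{-k^2/2}\le1/k$. The integrand never exceeds $4\beta/\delta$, so
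\[
  \mu\{x\in\cS_\xi:|\langle u,z\rangle|>1/k\}\ge\frac{\delta(\theta-2/k)}{4\beta}\ge\delta k^{-2}.
\]
The vector $v=\Sigma^{-1/2}u$ is orthogonal to $V$, has norm at most $2\sqrt\beta\le k$, and satisfies
$\langle v,x\rangle=\langle u,z\rangle$. Every point of the last set is therefore at distance at least
$k^{-2}$ from $V$.
\end{proof}

\subsection{A spread law on tuples}

The bound \eqref{eq:spread} below is a spreadness condition of the kind used for thresholds of random
structures \cite{FKNP}. We can afford polynomial losses, so a plain second moment argument will be
enough to exploit it.

\begin{lemma}[Tuples in a common slab]\label{lem:spread}
Let $\mu$ be regular. There is a random tuple $(x_1,\dots,x_n)$ in the support of $\mu^{\otimes n}$ whose
entries always lie in a common slab $\cS_\xi$ with $|\xi|\ge1$, and which has the following property. For
every $J\subset[n]$, the density $f_J$ of $(x_j)_{j\in J}$ with respect to $\mu^{\otimes J}$ satisfies
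\begin{equation}\label{eq:spread}
  f_J\le k^{7|J|}.
\end{equation}
\end{lemma}

\begin{proof}
Draw a standard Gaussian vector $\xi$ conditioned on the event of Lemma~\ref{lem:slab}. Given
$x_1,\dots,x_{j-1}$, let $D_j$ be the set of $x\in\cS_\xi$ such that
\begin{enumerate}
\item[(a)] $\dist(x,\spn\{x_i:i\in I\})>\rho$ for every $I\subset[j-1]$ with $|I|\le s$;
\item[(b)] if $j\le k-d$, then also $\dist(x,\spn\{x_1,\dots,x_{j-1}\})\ge k^{-2}$.
\end{enumerate}
There are at most $(3k)^s$ sets $I$ in (a). Use \eqref{eq:R2} and \eqref{eq:slab}, the latter with
$V=\{0\}$ when $j>k-d$. This gives
\[
  \mu(D_j)\ge\delta k^{-2}-(3k)^s\exp(-k^{1-a}/2)\ge\delta k^{-3}.
\]
Draw $x_j$ from $\mu(\,\cdot\mid D_j)$.

Fix a nonempty $J\subset[n]$ and points $(y_j)_{j\in J}$. Successive conditioning gives
\begin{equation}\label{eq:conditional}
  \PP\{x_j=y_j\text{ for all }j\in J\mid\xi\}
  \le\prod_{j\in J}\frac{k^3}{\delta}\,\mu(\{y_j\})\,\mathbf1_{\{y_j\in\cS_\xi\}}.
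\end{equation}
Put $J'=J$ if $|J|\le s$, and $J'=J\cap[k-d]$ otherwise. By Gram--Schmidt, using (a) in the first case
and (b) in the second, the vectors $(x_j)_{j\in J'}$ span a parallelepiped of volume at least
$k^{-2|J'|}$. We may assume the same of $(y_j)_{j\in J'}$, since otherwise the probability in
\eqref{eq:conditional} is zero. For an unconditioned Gaussian $\xi$, the vector
$(\langle\xi,y_j\rangle)_{j\in J'}$ then has density at most $(2\pi)^{-|J'|/2}k^{2|J'|}$. The probability
that all these $y_j$ lie in $\cS_\xi$ is thus at most $(k^3\delta)^{|J'|}$. The conditioning of $\xi$
costs a factor of at most $2$, and averaging \eqref{eq:conditional} yields
\[
  f_J\le2k^{6|J|}\delta^{-|J\setminus J'|}.
\]
The last factor is $1$ when $|J|\le s$. When $|J|>s$, we have $|J\setminus J'|\le d+L\le2k^{1-4a}$, so it
is at most $\exp(6k^{1-3a})\le e^s\le e^{|J|}$. This proves \eqref{eq:spread}.
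\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
As long as some ball of radius $\eta$ contains remaining mass greater than $\eta\exp(-k^{1-a})$, remove
that ball. At most $\eta^{-1}\exp(k^{1-a})$ balls are removed. If the mass left is at most $\eta$, then
(ii) holds.

Otherwise, apply Lemma~\ref{lem:coordinates} to the normalized remainder. The resulting set $\Omega$ has
$\nu(\Omega)\ge\eta/2$. With probability $1-o(1)$, at least $2k^{10}$ of our $k^{11}$ samples fall in
$\Omega$. Given which ones do, they are independent with law $\nu(\,\cdot\mid\Omega)$. In case (i) of
that lemma the list is then flat.

In case (ii), the map $y\mapsto\Lambda y/|\Lambda y|$ turns these samples into independent samples from a
regular measure $\mu$. Arrange $nk^9$ of them as $x_{j,i}$, with $j\in[n]$ and $i\in[k^9]$. With
$f=f_{[n]}$ from Lemma~\ref{lem:spread}, put
\[
  Z=k^{-9n}\sum_{i_1,\dots,i_n\in[k^9]}f(x_{1,i_1},\dots,x_{n,i_n}).
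\]
Then $\EE Z=1$. If two index tuples agree exactly on $J$, the product of the corresponding terms has
expectation $\int f_J^2\,d\mu^{\otimes J}\le k^{7|J|}$. The proportion of such pairs is at most
$k^{-9|J|}$. Hence
\[
  \EE Z^2\le\sum_{J\subset[n]}k^{-2|J|}=(1+k^{-2})^n=1+o(1),
\]
and $Z>0$ with probability $1-o(1)$. In that event, $n$ of the transformed samples lie in one slab
$\cS_\xi$ with $|\xi|\ge1$. The corresponding original samples satisfy
$|\langle\Lambda\xi,y\rangle|\le\sqrt2\,k\delta\le e^{-2L}$, and $|\Lambda\xi|\ge1$. So the list is flat.
\end{proof}

\section{Counting: few thin matrices are well conditioned}\label{sec:counting}

Proposition~\ref{prop:dichotomy} concerns independent rows, whereas Theorem~\ref{thm:main} concerns a
set of matrices. We choose a matrix at random from the set and create approximate independence by
revealing a few random rows. This is the pinning argument of Montanari \cite{Montanari} and Raghavendra
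and Tan \cite{RT}; see also the de Finetti theorems in \cite{BH}.

In this section assume $k^{27}\le N\le e^k$. Fix an $e^{-2L}$-net $\cN$ of the unit sphere of $\R^k$,
contained in the sphere, with $\log|\cN|\le3kL\le k^2/2$.

\begin{lemma}[Lists that are not flat]\label{lem:lists}
Let $I\subset[N]$, and let $(p_i)_{i\in I}$ be a probability vector with $\max_ip_i\le k^{-23}$. Give
lists of vectors indexed by $I$ the distance
\[
  d_p(X,X')=\Bigl(\sum_{i\in I}p_i|X_i-X_i'|^2\Bigr)^{1/2}.
\]
The lists in $\cN^I$ that are not flat can be partitioned into at most $\exp(2Nk^{1-a})$ classes of
diameter at most $20\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $\cX$ be a maximal family of such lists with pairwise distances greater than $10\sqrt\eta$. It
suffices to bound $|\cX|$, and we may assume $\cX\ne\emptyset$. Let $X$ be uniform on $\cX$. Let
$i_1,i_2,\dots$ be independent indices with law $p$, independent of $X$, and put $Y_j=(i_j,X_{i_j})$.

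The sequence $(Y_j)$ is exchangeable, so the numbers
\[
  h_t=H(Y_{t+1}\mid Y_1,\dots,Y_t)
\]
are nonincreasing. They are nonnegative, and $h_0\le\log N+\log|\cN|\le k^2$. Put $q=k^{11}$. Among the
$k^{14}$ values $t=0,q,\dots,(k^{14}-1)q$, one satisfies $h_t-h_{t+q}\le k^{-12}$. Fix this
$t\le k^{25}$ and write $\Pi=(Y_1,\dots,Y_t)$.

Given $\Pi$, compare the law of $(Y_{t+1},\dots,Y_{t+q})$ with the product of its $q$ identical
marginals. The expected relative entropy is
\[
  qh_t-\sum_{j=0}^{q-1}h_{t+j}\le q(h_t-h_{t+q})\le1/k.
\]
By Pinsker's inequality, the expected total variation distance is at most $k^{-1/2}$.

Let $\nu_\Pi$ be the conditional law of $X_{i_{t+1}}$. Since $X$ is not flat, the list
$X_{i_{t+1}},\dots,X_{i_{t+q}}$ can be flat only if an index repeats. This has probability at most
$q^2k^{-23}=1/k$. It follows that
\[
  \EE\bigl[\nu_\Pi^{\otimes q}\{\text{flat lists}\}\bigr]\le2k^{-1/2}.
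\]
Thus alternative (i) of Proposition~\ref{prop:dichotomy} holds for $\nu_\Pi$ with probability at most
$4k^{-1/2}\le\eta$. When it does, set $\cC_\Pi=\{0\}$. When it does not, let $\cC_\Pi$ be the set of
centers supplied by alternative (ii). By projecting, we may take the centers in the unit ball.

Let $\widehat X_i$ be a nearest point of $\cC_\Pi$ to $X_i$. Since $i_{t+1}$ is independent of $(X,\Pi)$,
\[
  \EE\,d_p(X,\widehat X)^2=\EE\dist(X_{i_{t+1}},\cC_\Pi)^2\le\eta^2+4\eta+4\eta\le9\eta.
\]
Fix values of $i_1,\dots,i_t$ for which the conditional expectation is at most $9\eta$. The list $X$ is
still uniform on $\cX$, and at least half of its values satisfy $d_p(X,\widehat X)\le5\sqrt\eta$. On this
half the map $X\mapsto\widehat X$ is injective, by separation. There are at most
$|\cN|^t\le e^{k^{27}}\le e^N$ values of $\Pi$, and at most $|\cC_\Pi|^N$ lists $\widehat X$ for each.
Hence
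\[
  |\cX|\le2e^N\bigl(\eta^{-1}\exp(k^{1-a})\bigr)^N\le\exp(2Nk^{1-a}).\qedhere
\]
\end{proof}

Let $\cB$ be the set of $B\in\R^{N\times k}$ such that $B^\top B=I$ and $\sigma_{\min}(B_J)\ge e^{-L}$
whenever $J$ indexes $n$ nonzero rows of $B$.

\begin{proposition}[Covering estimate for thin matrices]\label{prop:thin}
The set $\cB$ can be partitioned into at most $\exp(3Nk^{1-a})$ classes of Hilbert--Schmidt diameter at
most $24\sqrt{\eta k}$.
\end{proposition}

\begin{proof}
Let $B\in\cB$ have rows $b_i$, so that $|b_i|\le1$ and $\sum_i|b_i|^2=k$. Round $|b_i|$ down to a
multiple $w_i$ of $\kappa=\eta\sqrt{k/N}$. The nonnegative integers $w_i/\kappa$ have sum at most
$N/\eta$, so there are at most $2^{N+N/\eta}$ possible vectors $w$. When $w_i>0$, choose $X_i\in\cN$
within $e^{-2L}$ of $b_i/|b_i|$. Let $\widetilde B$ have rows $w_iX_i$, with zero rows where $w_i=0$.
Then
\begin{equation}\label{eq:rounding}
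  \|B-\widetilde B\|_\HS\le\kappa\sqrt N+e^{-2L}\sqrt k\le2\eta\sqrt k.
\end{equation}
The list of the $X_i$ is not flat. Otherwise some $n$ nonzero rows of $B$ would have least singular value
at most $2\sqrt n\,e^{-2L}<e^{-L}$.

Classify $B$ first by $w$, and then by the vectors $X_i$ with $w_i^2>k^{-23}$. There are at most $k^{24}$
such indices, so the second step has at most $|\cN|^{k^{24}}\le e^N$ outcomes. Let
\[
  I=\{i:0<w_i^2\le k^{-23}\},\qquad \lambda=\sum_{i\in I}w_i^2\le k.
\]
If $\lambda\le1$, we classify no further. Two matrices in one class then satisfy
$\|\widetilde B-\widetilde B'\|_\HS\le2$. If $\lambda>1$, we also record the class of $(X_i)_{i\in I}$ in
Lemma~\ref{lem:lists}, with $p_i=w_i^2/\lambda$. In both cases
$\|\widetilde B-\widetilde B'\|_\HS\le20\sqrt{\eta k}$ within a class. Together with
\eqref{eq:rounding} this gives the diameter bound. The number of classes is at most
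$2^{N+N/\eta}e^N\exp(2Nk^{1-a})\le\exp(3Nk^{1-a})$.
\end{proof}

\section{Proofs of the covering theorem and its corollary}

To pass from $k$ columns to $m$ columns we use the sequential sampling rule for determinantal processes
\cite{HKPV} and Maurey's empirical method \cite{Pisier}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=(\varepsilon^2/50)^2$ and $k=\lfloor m^{1/27}\rfloor$. Define the other parameters by
\eqref{eq:parameters}, and take $c=a/30$. For large $m$ we have $k^{27}\le N\le e^k$ and
$m^c\le\lfloor L\rfloor$.

Let $A$ be as in \eqref{eq:stable-set}. It has rank $m$. The matrix $U=A(A^\top A)^{-1/2}$ satisfies
\[
  U^\top U=I,\qquad UU^\top=P_A,\qquad M_r(U)\ge M_r(A)/\|A\|\ge e^{-L}.
\]
Denote its rows by $u_1,\dots,u_N$.

Construct random subspaces $\R^m=V_m\supset V_{m-1}\supset\dots\supset V_k$ as follows. Given $V_j$, with
orthogonal projection $Q_j$, choose an index $i$ with probability $|Q_ju_i|^2/j$ and put
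$V_{j-1}=V_j\cap u_i^\perp$. Then $\dim V_{j-1}=j-1$. Since $\sum_iu_iu_i^\top=I$,
\[
  \EE[Q_{j-1}\mid Q_j]=Q_j-\frac1j\sum_iQ_ju_iu_i^\top Q_j=\frac{j-1}{j}\,Q_j.
\]
Hence $\EE Q_k=(k/m)I$. No index is chosen twice, so the chosen indices form a set $S$ of size $m-k$.

Let the columns of $\Xi$ be an orthonormal basis of $V_k$, and put $B=U\Xi$. Then $B^\top B=I$, the rows
of $B$ indexed by $S$ vanish, and
\begin{equation}\label{eq:unbiased}
  \EE\,BB^\top=\frac km\,P_A.
\end{equation}
If $J$ indexes $n$ nonzero rows of $B$, then $|S\cup J|=m+\lfloor L\rfloor\ge m+r$. Therefore
$|B_Jv|=|U_{S\cup J}\Xi v|\ge e^{-L}|v|$ for all $v\in\R^k$. This shows that $B\in\cB$.

Take $\ell=\lceil m/(\eta k)\rceil$ independent copies $B_1,\dots,B_\ell$ of $B$ and form the block matrix
\[
  D=\sqrt{\frac m{k\ell}}\;\bigl[\,B_1\ \cdots\ B_\ell\,\bigr],\qquad \|D\|_\HS^2=m.
\]
By \eqref{eq:unbiased}, independence, and $\|BB^\top\|_\HS^2=k$,
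\[
  \EE\|DD^\top-P_A\|_\HS^2\le\frac{m^2}{k\ell}\le\eta m.
\]
For each $A$, fix an outcome with $\|DD^\top-P_A\|_\HS^2\le\eta m$. The range of this difference lies in
the column space of $A$, so its rank is at most $m$. Its trace norm thus satisfies
$\|DD^\top-P_A\|_1\le\sqrt\eta\,m$.

Label $A$ by the sequence of classes of $B_1,\dots,B_\ell$ in Proposition~\ref{prop:thin}. For large $m$,
the number of labels is at most
\[
  \exp(3\ell Nk^{1-a})\le\exp(6\eta^{-1}Nmk^{-a})\le\exp(Nm^{1-c}).
\]
If $A$ and $A'$ have the same label, then $\|D-D'\|_\HS\le24\sqrt{\eta m}$, and so
\[
  \|DD^\top-D'D'^\top\|_1\le(\|D\|_\HS+\|D'\|_\HS)\|D-D'\|_\HS\le48\sqrt\eta\,m.
\]
A difference of two orthogonal projections has operator norm at most $1$. Hence
\[
  \|P_A-P_{A'}\|_\HS^2\le\|P_A-P_{A'}\|_1\le50\sqrt\eta\,m=\varepsilon^2m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robust}]
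We use three standard facts, with positive constants $C_K,c_K$ depending only on $K$
\cite[Theorems 4.4.5, 6.2.1 and 2.6.3]{Vershynin}. First, $\|G\|\le C_K\sqrt m$ with probability at
least $1-2e^{-m}$ when $N\le3m$. Second, let $g\in\R^{Nm}$ be the vector of entries of $G$. For an
orthogonal projection $R$ of rank $v\ge1$ and $t>0$, the Hanson--Wright inequality gives
\begin{equation}\label{eq:HW}
  \PP\{|Rg|^2\le v-t\}\le2\exp\bigl(-c_K\min\{t^2/v,\,t\}\bigr).
\end{equation}
Third, for a nonzero deterministic vector $b$,
\begin{equation}\label{eq:Hoeffding}
  \PP\{|\langle b,g\rangle|\ge t\}\le2\exp(-c_Kt^2/|b|^2).
\end{equation}

Put $X=A_0+G$, $K_1=K+C_K$ and $r=N-(2m-1)$. Apply Theorem~\ref{thm:main} with $\varepsilon/(3K_1)$ in
place of $\varepsilon$. Call the resulting exponent $c'$, and set $c=c'/2$. Choose one projection $Q$
from each nonempty set of the covering.

Fix such a $Q$, which has rank $m$. Write $E=(I-Q)A_0$ and $t=\varepsilon m^2/4$. Then
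\[
  \|(I-Q)X\|_\HS^2=\|(I-Q)G\|_\HS^2+\bigl(2\langle E,G\rangle+\|E\|_\HS^2\bigr).
\]
By \eqref{eq:HW}, the first term is at least $m(N-m)-t$ except with probability
$\exp(-\Omega_{\varepsilon,K}(m^2))$. The bracket is at least $-t$ except with probability $2e^{-c_Kt}$.
This follows from \eqref{eq:Hoeffding} and $(\|E\|_\HS^2+t)^2\ge4t\|E\|_\HS^2$. There are at most
$\exp(3m^{2-c'})$ choices of $Q$. So for large $m$, with probability at least $1-3e^{-m}$,
\[
  \|X\|\le K_1\sqrt m\qquad\text{and}\qquad\|(I-Q)X\|_\HS\ge(1-\varepsilon/2)m\quad\text{for every }Q.
\]

Work on this event. Let $A\ne0$ satisfy $M_r(A)\ge e^{-m^{c'}}\|A\|$, and choose $Q$ with
$\|P_A-Q\|_\HS\le\varepsilon\sqrt m/(3K_1)$. Since $(I-P_A)A=0$,
\begin{align*}
  \|X-A\|_\HS&\ge\|(I-P_A)X\|_\HS\\
  &\ge\|(I-Q)X\|_\HS-\|P_A-Q\|_\HS\|X\|>(1-\varepsilon)m.
\end{align*}
Thus every $A$ in the ball \eqref{eq:ball} has $M_r(A)\le e^{-m^{c'}}\|A\|$. Now \eqref{eq:unstable}
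follows for large $m$ from \eqref{eq:omega-M} and $\|A\|\le\sqrt N\max_i|a_i|$.
\end{proof}

\begin{remark}[Where the exponent is lost]
Lemma~\ref{lem:lists} reveals polynomially many rows in $k$, each to precision $e^{-2L}$, and their
description must be short compared with $Nk$. This forces $k$, and hence $L$, to be a small power of
$m$. We have not optimized the powers; the proof gives $c$ of order $\varepsilon^8$ in
Theorem~\ref{thm:main}.
\end{remark}

\section{The critical radius and the remaining gap}

Corollary~\ref{cor:robust} reaches every radius below $m$. Just beyond this radius, the statement is no
longer about random frames.

\begin{proposition}[A larger radius covers all frames]\label{prop:radius}
Fix $\varepsilon>0$, let $m$ be large in terms of $\varepsilon$, and let $t>0$. Let
$G\in\R^{(2m-1)\times m}$ be standard Gaussian. Suppose that, with probability at least $1/2$, every $A$
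with $\|A-G\|_\HS\le(1+\varepsilon)m$ satisfies $\omega(A)\le t\max_i|a_i|$. Then every
$A\in\R^{(2m-1)\times m}$ satisfies $\omega(A)\le5m^3t\max_i|a_i|$.
\end{proposition}

\begin{proof}
Recall that $\omega=M_0$ here. We may assume that $A$ has rank $m$. Put $U=A(A^\top A)^{-1/2}$ and
$A'=UU^\top G$. The variable $\|G-A'\|_\HS^2$ is chi-squared with $m(m-1)$ degrees of freedom. The matrix
$U^\top G$ is a standard $m\times m$ Gaussian matrix, so
$\PP\{\sigma_{\min}(U^\top G)\le x\}\le Cm^{3/2}x$ \cite[Lemma~2.1]{Shmalo}. With probability tending to
one, therefore,
\[
  \|G-A'\|_\HS\le(1+\varepsilon)m,\qquad\sigma_{\min}(U^\top G)\ge m^{-2},\qquad\|G\|\le3\sqrt m.
\]
Choose an outcome on which these bounds and the event in the hypothesis all hold. Then
\[
  m^{-2}M_0(U)\le M_0(A')\le t\|A'\|\le3t\sqrt m.
\]
Finally, $M_0(A)\le\|A\|M_0(U)$ and $\|A\|\le\sqrt{2m}\max_i|a_i|$.
\end{proof}

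\begin{remark}[Additional rows]
With polynomially many additional rows, a stretched exponential bound is the most one can expect. For
$0<c<1$ and a Gaussian matrix $G$ with $2m-1+\lfloor m^c\rfloor$ rows, \cite{WHY} gives
$\log\omega(G)=-(\log4+o_P(1))m^{1-c}$. Thus Corollary~\ref{cor:robust} fails for $c>1/2$, already at
$A=G$. For $N=2m-1$ we do not know whether \eqref{eq:unstable} can be made exponential.
\end{remark}

\begin{remark}[A criterion for a single frame]
Theorem~\ref{thm:main} also restricts the smaller frames derived from one fixed
$A\in\R^{(2m-1)\times m}$. Let $m_0\le p<m$. Choose $m-p$ independent rows, let the columns of $\Xi$ be
an orthonormal basis of their orthogonal complement, and let $R$ index $2p$ other rows. Then
$M_0(A_R\Xi)\ge M_0(A)$ and $\|A_R\Xi\|\le\|A\|$. Suppose that, as these choices vary, more than
$\exp(2p^{2-c})$ of the projections $P_{A_R\Xi}$ have pairwise distances greater than
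$\varepsilon\sqrt p$. The theorem then gives $\omega(A)<e^{-p^c}\|A\|$. This sufficient condition for
instability involves only constant resolution. Proving instability for the frames that fail it is what
remains of the stretched exponential form of the conjecture.
\end{remark}

\end{document}
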